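\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\exs}{ex^{\mathrm{sum}}}
\newcommand{\exm}{ex^{\min}}
\DeclareMathOperator{\Spe}{Spe}

\title{Short proofs for the rainbow Tur\'an numbers\\ of the path of length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $k$ graphs on the same $n$ vertices in which no path of length four takes its edges from four different graphs. Antoniuk, Grzesik, Prorok and Ruci\'nski found the sharp bound on the total size of these graphs and, for $k\in\{5,6,9\}$, the asymptotically sharp bound on the size of the smallest one. We give short, self-contained proofs of both results. The first is a single count of orderings, which works for paths of every length. The second uses neither the removal lemma nor the corresponding theorem for paths of length three, and it improves the error term from $o(n^2)$ to $O(n)$.
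\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_k$ be graphs on a common set $V$ of $n$ vertices. We regard the edges of $G_i$ as having color $i$, and write $M=M(G_1,\dots,G_k)$ for the resulting \emph{colored multi-graph}. A subgraph of $M$ is \emph{rainbow} if no two of its edges share a color. For a graph $F$, let $\exs_k(n,F)$ and $\exm_k(n,F)$ be the largest values of $\sum_i e(G_i)$ and of $\min_i e(G_i)$, respectively, over all $M$ without a rainbow copy of $F$. The path with $\ell$ edges is denoted by $P_{\ell+1}$.

Antoniuk, Grzesik, Prorok and Ruci\'nski \cite{AGPR} studied both parameters for $F=P_5$. This note gives simpler proofs of their results on the two parameters, namely Theorems 1, 2 and~4 of \cite{AGPR}. Their Theorem~5, on the variant in which every pair of vertices must carry an edge, is not treated here.

\subsection{Results on the sum version}\label{Isum}

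The parameter $\exs_k(n,F)$ was introduced by Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV}. For $F=P_{\ell+1}$ and $k\ge\ell$, their two basic constructions are as follows. Taking $\ell-1$ complete graphs and leaving the other graphs empty gives $(\ell-1)\binom n2$ edges. If $\ell$ divides $n$, then taking $k$ identical copies of a disjoint union of cliques $K_\ell$ gives $\frac{\ell-1}2kn$ edges.

Gerbner and Miao \cite{GM} showed that the first construction is optimal for every bipartite $F$ with $\ell$ edges when $k$ is fixed and $n$ is large; see also \cite{CGZ}. For $P_4$ and $P_5$ the full range of $k$ was covered in \cite[Theorems 1 and 2]{AGPR}. Those two theorems are the cases $\ell=3$ and $\ell=4$ of the following rainbow form of the Erd\H os--Gallai theorem \cite{EG}.

\begin{theorem}\label{thm:sum}
For all integers $n\ge1$ and $k\ge\ell\ge2$,
\[
\exs_k(n,P_{\ell+1})
\begin{cases}
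=(\ell-1)\binom n2 & \text{if } k\le n-1,\\[2pt]
=\frac{\ell-1}2kn & \text{if } k\ge n \text{ and } \ell\mid n,\\[2pt]
\le\frac{\ell-1}2kn & \text{if } k\ge n \text{ and } \ell\nmid n.
\end{cases}
\]
\end{theorem}

The proofs in \cite{AGPR} use induction on $n$ and exclude a series of local configurations. We count orderings instead. The method is the leaf step of the recent proof of the Erd\H os--S\'os conjecture found by GPT-6 Astra \cite[Appendix B.4]{AB}. We follow the exposition of Wood \cite{W}, with the swap of two vertices used by Riordan and Scott \cite{RS}. Our only addition is to order the colors alongside the vertices.

\subsection{Results on the min version}\label{Imin}

The \emph{rainbow Tur\'an density} of $F$ is $\pi_k^{\min}(F)=\lim_{n\to\infty}\exm_k(n,F)/\binom n2$. Im, Kim, Lee and Seo \cite{IKLS} proved that this limit exists, and Babi\'nski and Grzesik \cite{BG} computed it for $P_4$ and every $k$.

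For $P_5$, divide $V$ into $\lceil k/3\rceil$ nearly equal parts and place each $G_i$ as a clique on one of the parts, with at most three colors on each part. No component has four colors, so
\begin{equation}\label{eq:lower}
\exm_k(n,P_5)\ge\frac{n^2}{2\lceil k/3\rceil^{2}}-O(n).
\end{equation}
By \cite[Theorem 4]{AGPR}, this is tight up to $o(n^2)$ for $k\in\{5,6,9\}$. We prove that theorem with a linear error term.

\begin{theorem}\label{thm:min}
For every $n$,
\[
\exm_6(n,P_5)\le\exm_5(n,P_5)\le\frac{n^2}8+7n
\qquad\text{and}\qquad
\exm_9(n,P_5)\le\frac{n^2}{18}+11n.
\]
Consequently, $\pi_5^{\min}(P_5)=\pi_6^{\min}(P_5)=\frac14$ and $\pi_9^{\min}(P_5)=\frac19$.
\end{theorem}

Our proof keeps several ideas from \cite[Section 3]{AGPR}: it passes to walks, starts from Observation~\ref{obs} below, and examines the neighborhood of a vertex of degree above $n$. As there, the five-color case ends by discarding one suitable color, and it is then used to show that, with nine colors, large sets meet many colors.

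The simplification comes from two lemmas. Lemma~\ref{lem:double} is one edge count that serves for both five and nine colors. It replaces the base graphs of \cite{AGPR}, the appeal to the theorem of \cite{BG}, and the separate structural analysis for nine colors. Lemma~\ref{lem:triple} replaces the analysis of three-colored cliques.

\subsection{Notation}

We write $e(M)=\sum_i e(G_i)$. The degree of $v$ in $G_i$ is $d_i(v)$, its total degree is $d(v)=\sum_i d_i(v)$, and $N(v)$ is the set of vertices joined to $v$ in at least one color. The \emph{multiplicity} $m(u,v)$ is the number of graphs containing the edge $uv$, with $m(v,v)=0$. If $m(u,v)=3$, then $uv$ is a \emph{triple edge}. As in \cite{AGPR}, the \emph{spectrum} $\Spe(v)$ is the set of colors of the edges at $v$. For $X\subseteq V$ we put $\Spe(X)=\bigcup_{v\in X}\Spe(v)$.

\subsection{From paths to walks}\label{walks}

A \emph{rainbow $W_4$} is a sequence $v_0v_1v_2v_3v_4$ of vertices, with repetitions allowed, for which there are distinct colors $c_1,\dots,c_4$ with $v_{i-1}v_i\in E(G_{c_i})$ for $1\le i\le 4$. It is known from the removal lemma that forbidding rainbow walks instead of rainbow paths does not change the density \cite{BG,IKLS}. A direct argument suffices here.

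\begin{lemma}\label{lem:walks}
If $M$ has no rainbow $P_5$, then all rainbow copies of $W_4$ can be destroyed by deleting at most $(k+2)n$ edges from each $G_i$.
\end{lemma}

\begin{proof}
Degrees and neighbors in this proof always refer to the original $M$. For every vertex $v$ and color $i$, make the following deletions from $G_i$. If $d_i(v)\le3$, delete all edges at $v$. For each $j\ne i$, if $v$ has exactly one $G_i$-neighbor $u$ with $d_j(u)\ge4$, delete $vu$. In total, $G_i$ loses at most $(3+k-1)n$ edges.

Suppose that a rainbow walk $xuvwy$ survives, with colors $1,2,3,4$ in this order, say. Since $xu$ and $wy$ survive, $d_1(u)\ge4$ and $d_4(w)\ge4$. Since $uv$ survives, $v$ has at least two $G_2$-neighbors $u'$ with $d_1(u')\ge4$, and we choose one with $u'\ne w$. Now choose a $G_1$-neighbor $x'\notin\{v,w\}$ of $u'$ and a $G_4$-neighbor $y'\notin\{x',u',v\}$ of $w$. Then $x'u'vwy'$ is a rainbow $P_5$ in $M$, a contradiction.
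\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:sum} contains the proof of Theorem~\ref{thm:sum}, and Section~\ref{sec:min} that of Theorem~\ref{thm:min}. The two sections are independent, and neither relies on an outside result.

\section{Maximizing the sum}\label{sec:sum}

The constructions in Section~\ref{Isum} give the lower bounds in Theorem~\ref{thm:sum}. All three upper bounds are contained in the next statement.

\begin{theorem}\label{thm:sumupper}
If $M(G_1,\dots,G_k)$ has no rainbow $P_{\ell+1}$, then $e(M)\le\frac{\ell-1}2\,n\max\{k,n-1\}$.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$ and, after adding empty graphs, that $k\ge n-1$. An \emph{arrangement} is a sequence
\[
\sigma=(v_0,\;c_1,v_1,\;c_2,v_2,\;\dots,\;c_{n-1},v_{n-1}),
\]
where $v_0,\dots,v_{n-1}$ is an ordering of $V$ and $c_1,\dots,c_{n-1}$ are distinct colors. Let $R$ be the number of arrangements. For $t\ge1$, let $A_t$ be the set of pairs $(\sigma,j)$, with $1\le j\le n-1$, such that
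\begin{itemize}
\item $v_0v_j\in E(G_{c_j})$, and
\item some rainbow path with $t$ edges starts at $v_0$ and uses only vertices from $\{v_0,\dots,v_j\}$ and colors from $\{c_1,\dots,c_j\}$.
\end{itemize}
By assumption, $A_\ell=\emptyset$. For $t=1$, the second condition follows from the first. For fixed $j$ and uniformly random $\sigma$, the triple $(v_0,v_j,c_j)$ is uniform over $n(n-1)k$ possibilities, of which $2e(M)$ satisfy the first condition. Summing over $j$, we get
\[
|A_1|=\frac{2e(M)}{nk}\,R.
\]

We claim that $|A_{t+1}|\ge|A_t|-R$. For each $\sigma$ occurring in $A_t$, discard the pair $(\sigma,j)\in A_t$ with the smallest $j$. At most $R$ pairs are discarded. For any remaining pair $(\sigma,j)$, an earlier index provides a rainbow path with $t$ edges that starts at $v_0$ and uses only $v_0,\dots,v_{j-1}$ and $c_1,\dots,c_{j-1}$. Adding the edge $v_jv_0$ in color $c_j$ gives a rainbow path with $t+1$ edges that starts at $v_j$. Hence $(\sigma',j)\in A_{t+1}$, where $\sigma'$ is obtained from $\sigma$ by swapping $v_0$ and $v_j$. The map $(\sigma,j)\mapsto(\sigma',j)$ is injective, which proves the claim.

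It follows that $|A_1|\le(\ell-1)R$, that is, $e(M)\le\frac{\ell-1}2nk$.
\end{proof}

\section{Maximizing the minimum}\label{sec:min}

Throughout this section, $M=M(G_1,\dots,G_k)$ has no rainbow $W_4$. We show that some $G_i$ has at most $n^2/8$ edges if $k=5$, and at most $n^2/18$ edges if $k=9$. By Lemma~\ref{lem:walks}, this gives the bounds on $\exm_5(n,P_5)$ and $\exm_9(n,P_5)$ in Theorem~\ref{thm:min}. The case of six colors follows by ignoring $G_6$, and the densities then follow from~\eqref{eq:lower}.

We start with two facts that also appear in \cite{AGPR}.

\begin{observation}\label{obs}
If $m(u,v)\ge2$, then $|\Spe(v)|\le3$. In particular, all multiplicities are at most $3$. If $m(u,v)=3$, then $\Spe(N(v))=\Spe(v)$ and this set has exactly three colors.
\end{observation}

\begin{proof}
Fix two colors of $uv$. If $v$ had edges $vx$ and $vy$ in two further colors, then $xvuvy$ would be rainbow. Hence $|\Spe(v)|\le 3$. If $m(u,v)=3$, then $\Spe(v)$ is therefore the set of colors of $uv$. An edge $wx$ with $w\in N(v)$ and with a color outside $\Spe(v)$ would now make $xwvuv$ rainbow.
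\end{proof}

The first lemma limits the degrees of vertices on triple edges.

\begin{lemma}\label{lem:triple}
If each of $v_1,v_2,v_3$ lies on a triple edge and their spectra are pairwise different, then $d(v_1)+d(v_2)+d(v_3)\le3n$.
\end{lemma}

\begin{proof}
It is enough to show that $m(w,v_1)+m(w,v_2)+m(w,v_3)\le3$ for every vertex $w$. If this fails, then, up to symmetry, $m(w,v_1)\ge2$ and $m(w,v_2)\ge1$. So the walk $v_1wv_2$ can be given two distinct colors. By Observation~\ref{obs}, both lie in $\Spe(v_1)\cap\Spe(v_2)$. These two spectra are different sets of size three. We can therefore extend the walk at $v_1$ by a color from $\Spe(v_1)\setminus\Spe(v_2)$ and at $v_2$ by a color from $\Spe(v_2)\setminus\Spe(v_1)$. The result is a rainbow $W_4$, a contradiction.
\end{proof}

Call a vertex $v$ \emph{heavy} if $d(v)>n$. The second lemma says that a heavy vertex with many neighbors leaves little room for the colors it does not use.

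\begin{lemma}\label{lem:double}
Let $k\ge5$, and let $\theta$ be such that $|\Spe(X)|\ge5$ for every $X\subseteq V$ with $|X|>\theta$. If some heavy vertex $v$ has $|N(v)|>\theta$, then there are a set $I$ of $k-3$ colors and a number $z\in[0,\theta]$ such that
\[
2\sum_{i\in I}e(G_i)\le(n-2z)(\theta+z)+\min\{k-3,3\}\,z^2 .
\]
\end{lemma}

\begin{proof}
Since $|\Spe(N(v))|\ge5$, Observation~\ref{obs} shows that $v$ is not on a triple edge. Thus $V$ is partitioned into the sets $P$, $S$ and $Z$ of vertices $w$ with $m(v,w)=2$, $1$ and $0$, respectively. Let $p,s,z$ be their sizes. From $2p+s=d(v)>n=p+s+z$ we get
\begin{equation}\label{eq:psz}
p>z\qquad\text{and}\qquad s<n-2z.
\end{equation}
In particular $P\ne\emptyset$, so by Observation~\ref{obs} we may assume that $\Spe(v)\subseteq\{1,2,3\}$. Let $I=\{4,\dots,k\}$, and call these colors and their edges \emph{high}. We establish three properties.

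\smallskip
(a) \emph{No high edge meets $P$. Hence $z<p\le\theta$.}

Suppose that $u\in P$ has an edge $ux$ of high color $i$. As $\Spe(N(v))$ contains at least two high colors, some $w\in N(v)$ has an edge $wy$ of a high color other than $i$. We can give $uv$ and $vw$ distinct colors from $\{1,2,3\}$, so $xuvwy$ is rainbow, a contradiction. Thus $\Spe(P)\subseteq\{1,2,3\}$, which forces $p\le\theta$.

\smallskip
(b) \emph{If $w\in S$ and $wx$ is an edge of high color $i$, then $i$ is the only high color at $x$. Hence a pair meeting $S$ carries at most one high edge.}

Indeed, an edge $xy$ of another high color would make $yxwvu$ rainbow for any $u\in P$.

\smallskip
(c) \emph{Every $w\in S$ sends at most $\theta-p$ high edges to $S$.}

Let $X$ be the set of vertices of $S$ joined to $w$ by a high edge. By (a) we may assume that $X\ne\emptyset$. Applying (b) to a high edge from $X$ to $w$ shows that there is just one high color $i$ at $w$. Applying (b) to the high edges from $w$ to $X$ then gives $\Spe(X\cup P)\subseteq\{1,2,3,i\}$. So $|X|+p\le\theta$, as required.

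\smallskip
By (a), all high edges lie within $S\cup Z$. By (c), at most $s(\theta-z)/2$ of them lie inside $S$, and by (b), at most $sz$ join $S$ to $Z$. Each pair inside $Z$ carries at most $\min\{k-3,3\}$ of them. Therefore
\[
2\sum_{i\in I}e(G_i)\le s(\theta-z)+2sz+\min\{k-3,3\}\,z^2=s(\theta+z)+\min\{k-3,3\}\,z^2,
\]
and the lemma follows from~\eqref{eq:psz}.
\end{proof}

\subsection{Five colors}

\begin{theorem}\label{thm:five}
If $M(G_1,\dots,G_5)$ has no rainbow $W_4$, then $e(G_i)\le n^2/8$ for some $i$.
\end{theorem}

\begin{proof}
Suppose that $e(G_i)>n^2/8$ for all $i$. Then each $G_i$ has more than $n/2$ non-isolated vertices, so $\theta=n/2$ satisfies the assumption of Lemma~\ref{lem:double}. If a heavy vertex had more than $n/2$ neighbors, the lemma would give a set $I$ of two colors with
\[
\frac{n^2}2<2\sum_{i\in I}e(G_i)\le(n-2z)\Big(\frac n2+z\Big)+2z^2=\frac{n^2}2,
\]
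which is impossible. So every heavy vertex $v$ has $|N(v)|\le n/2$. As $d(v)>n$, it lies on a triple edge, and $|\Spe(v)|=3$.

By Lemma~\ref{lem:triple}, the heavy vertices have at most two different spectra. Any two $3$-element subsets of $\{1,\dots,5\}$ intersect, so some color, say $1$, belongs to the spectrum of every heavy vertex. A heavy vertex $v$ has only two other colors, and so
\[
d(v)-d_1(v)\le2|N(v)|\le n.
\]
The bound $d(v)-d_1(v)\le n$ also holds when $v$ is not heavy. Summing over all vertices gives $2\sum_{i=2}^5e(G_i)\le n^2$, a contradiction.
\end{proof}

\subsection{Nine colors}

\begin{theorem}\label{thm:nine}
If $M(G_1,\dots,G_9)$ has no rainbow $W_4$, then $e(G_i)\le n^2/18$ for some $i$.
\end{theorem}

\begin{proof}
Suppose that $e(G_i)>n^2/18$ for all $i$. If $|X|>n/3$ and $|\Spe(X)|\le4$, then five of the graphs have all their edges inside $V\setminus X$. By Theorem~\ref{thm:five}, one of them has at most $\frac18(2n/3)^2=n^2/18$ edges, which we have excluded. Hence $\theta=n/3$ satisfies the assumption of Lemma~\ref{lem:double}.

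Since $\sum_v d(v)=2e(M)>n^2$, there is a heavy vertex $v$, and $|N(v)|\ge d(v)/3>n/3$. The lemma now gives a set $I$ of six colors and a number $z\in[0,n/3]$ with
\[
\frac23n^2<2\sum_{i\in I}e(G_i)\le(n-2z)\Big(\frac n3+z\Big)+3z^2=\frac{n^2}3+\frac{nz}3+z^2\le\frac59n^2,
\]
a contradiction.
\end{proof}

\section*{Generative AI statement}
This note, including its proofs, was produced by an AI model.

\end{document}
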